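# Straight-line drawing with an uncrossed tree is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph $G$ and a set $F$ of its edges, does $G$ have a straight-line drawing in which no edge of $F$ is crossed? Angelini et al. asked for the complexity of this problem in 2013. Schaefer proved ∃ℝ-completeness when each edge of $F$ may be crossed once, and left the original problem open. We prove that the original problem is ∃ℝ-complete, even when $F$ is a tree, and that hardness persists with a polynomial gap in the number of crossings. When $F$ is a spanning tree, the problem is NP-hard, and it is ∃ℝ-complete if any fixed positive number of crossings per edge is allowed. The worst-case grid size is $2^{2^{\Theta(n)}}$.

## 1. Introduction

For a graph $G$ and $F\subseteq E(G)$, let $\kappa(G,F)$ be the least $k$ such that $G$ has a straight-line drawing in which every edge of $F$ crosses at most $k$ edges. *Geometric partial $k$-planarity* asks whether $\kappa(G,F)\le k$. The case $k=0$ is *geometric partial planarity*. The class ∃ℝ consists of the problems that reduce in polynomial time to the existential theory of the reals.

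### Previous results

Angelini et al. [1] introduced the case $k=0$. They showed that $\kappa=0$ whenever $F$ is a spanning spider, caterpillar or BFS-tree, and that some other spanning trees have $\kappa>0$. They also gave a polynomial-time algorithm for triconnected spanning $F$. Their Open Problems 1 and 2 ask for the complexity when $F$ is a spanning tree and when $F$ is arbitrary. Nagamochi [7] treated biconnected spanning $F$ with a given embedding.

Schaefer [9] proved that geometric partial 1-planarity is ∃ℝ-complete, using sets $F$ that contain many copies of $K_6$. He later proved ∃ℝ-completeness for $F=E(G)$ and a large fixed $k$ [10]. If edges may be curved, the case $k=0$ is solvable in polynomial time [9], and in fact in linear time, as shown by Da Lozzo and Rutter [2].

The straight-line case $k=0$ is left open in [9] and is listed as open problem CG-Open8 in the ∃ℝ compendium [11]. To our knowledge it was not previously known to be NP-hard.

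### New results

Throughout, $n=|V(G)|$. When we say that $F$ is a tree, it need not be spanning.

**Theorem 1.** *Geometric partial planarity is ∃ℝ-complete. This holds even if $F$ is a tree of radius at most 3. It also holds if $F$ is a disjoint union of copies of one fixed 23-vertex tree of diameter 4.*

**Theorem 2.**

*(a) For every $\varepsilon>0$, it is ∃ℝ-hard to distinguish $\kappa(G,F)=0$ from $\kappa(G,F)>n^{1/2-\varepsilon}$, even if $F$ is a tree.*

*(b) For every fixed $k\ge1$, geometric partial $k$-planarity is ∃ℝ-complete, even if $F$ is a spanning tree.*

**Theorem 3.** *Geometric partial planarity is NP-hard when $F$ is a spanning tree of diameter 4. For every $\varepsilon>0$, it is NP-hard on such instances to distinguish $\kappa=0$ from $\kappa>n^{1/2-\varepsilon}$.*

**Theorem 4.** *Every instance with $\kappa=0$ has a drawing with $F$ uncrossed and integer coordinates of absolute value $2^{2^{O(n)}}$. Some instances in which $F$ is a tree require coordinates of absolute value $2^{2^{\Omega(n)}}$.*

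Theorem 1 settles the question left in [9] and Open Problem 2 of [1]. Each part of Theorem 2 strengthens Schaefer's ∃ℝ-hardness theorem. Theorem 3 establishes hardness for Open Problem 1 of [1]. We do not determine whether the spanning-tree case with $k=0$ belongs to NP.

Diameter 4 is optimal in Theorems 1 and 3. A forest whose components have diameter at most 3 extends to a spanning caterpillar of the complete graph, and so has $\kappa=0$ by [1].

### Approach

We construct a small gadget that forces a prescribed set of vertices to lie on one side of the line through an edge of $F$. From it we build a gadget that forces two prescribed sets to be separated by a line. These gadgets can be drawn just outside a disk containing the constrained vertices, so they do not obstruct one another.

The nested-triangle arguments in Section 2 develop the idea behind the non-drawable $K_{13}$ instance of [1]. Our disk layout resembles the BFS-tree layout in that paper. The use of points separated by lines follows McDiarmid and Müller [5].

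### Conventions

In a drawing, vertices are distinct points, edges are segments, and no edge contains a vertex other than its ends. Two edges are *independent* if they have no common end. They *cross* if they are independent and meet.

A placement of the vertices is *good* if every edge of $F$ is disjoint from every edge independent of it. Disjoint segments stay disjoint under small perturbations. Hence every good placement can be perturbed to a good drawing in *general position*, meaning that no three vertices are collinear. In particular, $\kappa=0$ exactly when a good placement exists.

## 2. Two forcing lemmas

In this section, fix a good drawing in general position. Let $r$ be a vertex joined by edges of $F$ to every vertex of a clique $U$, where $|U|\ge4$.

**Lemma 5.** *The set $U$ lies in an open half-plane bounded by a line through $r$, so it is linearly ordered by angle around $r$. If $v<u<w$ in this order, then $v$ and $w$ lie on opposite sides of the line $ru$, and $u$ lies in the interior of the triangle $rvw$.*

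*Proof.* Suppose $r$ lies in the convex hull of $U$. Then it lies in the interior of a triangle $abc$ with $a,b,c\in U$. Let $d$ be a fourth vertex of $U$. The rays from $r$ through $a,b,c$ divide the plane into three convex sectors; say $d$ is in the sector between $a$ and $b$.

Since $rd\in F$ does not cross $ab$, the vertex $d$ lies inside the triangle $rab$. The vertex $c$ lies outside this triangle, on the same side of the line $ab$ as $d$. Thus $cd$ crosses $ra$ or $rb$, a contradiction. This proves the first assertion.

If $v<u<w$, the ray $ru$ lies strictly inside the convex angle $vrw$. So the line $ru$ separates $v$ from $w$. Since $ru\in F$ does not cross $vw$, the vertex $u$ lies inside the triangle $rvw$. ∎

**Lemma 6.** *Let $u\in U$ be neither first nor last in the angular order. Let $x_1,x_2,x_3\notin U\cup\{r\}$ be distinct vertices with $ux_i\in F$ and $rx_i\in E(G)$. Let $T$ be a set of vertices other than $r,u,x_1,x_2,x_3$, each adjacent to all of $u,x_1,x_2,x_3$. Then $T$ lies on one side of the line $ru$.*

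*Proof.* Two of the $x_i$ lie on the same side of the line $ru$. Call them $x$ and $y$, with $\angle rux<\angle ruy$. The edge $ux$ starts into the triangle $ruy$ and cannot cross $ry$. Hence $x$ lies in the interior of that triangle.

We claim that every $p\in T$ lies on the same side of the line $ru$ as $x$. Suppose some $p$ does not. Then the edge $xp$ meets the line $ru$ at a point $z$ interior to $xp$. It cannot meet the $F$-edges $ru$ and $uy$, so before reaching $z$ it leaves the triangle $ruy$ through the interior of the side $ry$.

Consequently $z$ and $u$ lie strictly on opposite sides of the line $ry$, so $r$ lies strictly between them. It follows that $r$ is in the interior of the triangle $\Delta=uxp$.

Choose $v,w\in U$ with $v<u<w$. All three sides of $\Delta$ are edges of $G$, and $rv\in F$. So either $v=p$, or $rv$ misses the boundary of $\Delta$. In both cases $v\in\Delta$. Likewise $w\in\Delta$.

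Thus the triangle $rvw$ is contained in $\Delta$. By Lemma 5, $u$ is then an interior point of $\Delta$. But $u$ is a corner of $\Delta$, a contradiction. ∎

## 3. Test systems and their graphs

A *test system* consists of:

- a finite set $P$ of *points*;
- a finite nonempty set of *hubs*;
- for each hub $r$, a finite set $U_r$ of at least four *arms*;
- a finite list of *tests* $(u,T)$, where $u\in U_r$ for some hub $r$ and $T\subseteq(P\cup U_r)\setminus\{u\}$.

The set $P$, the set of hubs and the sets $U_r$ are pairwise disjoint.

For an integer $N\ge1$, define $(G_N,F_N)$ as follows.

1. Every point or arm $q$ is represented by a set $[q]$ of $N$ *copies*. All copies together form a clique, the *core*. No core edge belongs to $F_N$. We write $[T]=\bigcup_{q\in T}[q]$.
2. Every hub $r$ is a single vertex, joined by edges of $F_N$ to all of $[U_r]$.
3. For every test $(u,T)$ with $u\in U_r$, and every $u'\in[u]$, add three *batches* of $N$ new vertices each, called *leaves*. Join each of these leaves to its *parent* $u'$ by an edge of $F_N$. Join it to $r$ and to all of $[T]$ by edges outside $F_N$.

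Obtain $(G_N^+,F_N^+)$ by adding one vertex $\rho$. Join $\rho$ to every hub by an edge of $F_N^+$, and to every vertex of $[P]$ by an edge outside $F_N^+$. Then $F_N^+$ is a tree of radius at most 3.

Put $s=|V(G_1^+)|$. We have
$$|V(G_N^+)|\le sN^2\qquad\text{and}\qquad |F_1|<s.$$

In a good general-position drawing of $G_1$, Lemma 5 applies to every hub. Lemma 6 applies to every test whose arm is neither first nor last at its hub.

### 3.1 Amplification

**Lemma 7.** *If $\kappa(G_1,F_1)>0$, then $\kappa(G_N,F_N)>N/s$.*

*Proof.* Take a drawing of $G_N$ in which each edge of $F_N$ crosses at most $k$ edges. Choose one vertex from each set $[q]$ and one from each batch, uniformly and independently. *Keep* the hubs, the chosen copies, and those chosen leaves whose parent was chosen.

The kept vertices induce a copy of $(G_1,F_1)$. Therefore some crossing pair $(e,f)$ with $e\in F_N$ is always kept.

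Fix a crossing pair $(e,f)$ with $e\in F_N$. The edge $e$ is kept exactly when its non-hub ends are chosen. Hubs are pairwise nonadjacent, so $f$ has an end $z$ that is not a hub. This vertex is not an end of $e$.

If $z$ belongs to the same set $[q]$ or batch as an end of $e$, then $e$ and $f$ are never both kept. Otherwise, $z$ is chosen with probability $1/N$, independently of whether $e$ is kept. In either case,
$$\Pr[e\text{ and }f\text{ are kept}]\le \frac1N\Pr[e\text{ is kept}].$$
Summing over the crossing pairs gives
$$1\le\frac kN\sum_{e\in F_N}\Pr[e\text{ is kept}]=\frac{k|F_1|}{N}.$$
Hence $k\ge N/|F_1|>N/s$. ∎

### 3.2 Drawing the graphs

The next lemma shows that the leaves impose no condition beyond the one in Lemma 6.

**Lemma 8.** *Consider a good drawing in general position in which $ru$ is the only $F$-edge at $u$. Let $T_1,\dots,T_m$ be sets of neighbours of $u$, each lying strictly on one side of the line $ru$. For each $j$, add a vertex $x_j$, an $F$-edge $ux_j$, and non-$F$ edges from $x_j$ to all of $T_j\cup\{r\}$. Then the drawing extends to a good drawing in general position of the enlarged graph.*

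*Proof.* Choose coordinates with $u$ at the origin and $r$ on the positive horizontal axis. Let $J^+$ consist of the indices $j$ for which $T_j$ lies above this axis, and let $J^-$ consist of the others.

For large $C$, the functional $\lambda(a,b)=a+Cb$ is positive on the finite set
$$Q=\{r\}\cup\bigcup_{j\in J^+}T_j.$$
For small $\delta>0$, the line $L=\{\lambda=\delta\}$ therefore strictly separates $u$ from $Q$. It passes through $(\delta,0)$. Place the $x_j$ with $j\in J^+$ at distinct points of $L$, above the axis and within distance $2\delta$ of $u$. Place those with $j\in J^-$ below the axis in the same way.

We check every independent pair that involves a new edge and an $F$-edge.

- **An edge $ux_j$ and an old edge.** The old edge does not contain $u$, so the two are disjoint for small $\delta$.
- **An edge $x_jq$, where $q\in T_j\cup\{r\}$, and an old $F$-edge $e$.** If $e=ru$, then $q\ne r$, and $x_jq$ lies strictly on one side of the axis. Otherwise, $e$ is incident with neither $u$ nor $q$. It is then disjoint from the old edge $uq$, and hence from $x_jq$ for small $\delta$.
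- **An edge $x_jq$ and an edge $ux_i$, where $i\ne j$.** Suppose $i,j\in J^+$. Apart from their distinct ends $x_j,x_i\in L$, the two edges lie strictly on opposite sides of $L$. The case $i,j\in J^-$ is the same. In the remaining case, the edges lie strictly on opposite sides of the axis, apart from the end $u$ of one and possibly the end $r$ of the other.

The placement is thus good. A small perturbation of the new vertices gives general position. ∎

For a point $u$ on the boundary of a disk $D$, say that $r$ is *beyond the tangent at $u$* if it lies in the open half-plane bounded by that tangent and disjoint from $D$. The *star* of a hub $r$ is the union of the segments $ru$ with $u\in U_r$.

A *disk model* of a test system consists of a closed disk $D$ and distinct positions for the points, arms, hubs and $\rho$, satisfying three conditions.

- **(D1)** The points lie in the interior of $D$ and the arms lie on its boundary. Every hub is beyond the tangent at each of its arms.
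- **(D2)** For every test $(u,T)$ with $u\in U_r$, the set $T$ lies strictly on one side of the line $ru$.
- **(D3)** The stars are pairwise disjoint. For each hub $r$, the segment $\rho r$ misses $D$ and the stars of the other hubs. For each $p\in P$, the segment $\rho p$ misses all stars.

**Lemma 9.** *If a test system has a disk model, then $\kappa(G_N,F_N)=\kappa(G_N^+,F_N^+)=0$ for every $N$.*

*Proof.* It suffices to draw $G_N^+$. Place the copies of each point at distinct positions near that point. Place the copies of each arm at distinct positions near that arm on the circle. Conditions (D1)–(D3) persist for sufficiently close copies.

This is a good placement of $G_N^+$ without its leaves. Indeed, all core edges lie in $D$. An edge $ru'$ from a hub to an arm copy meets $D$ only at $u'$. Since $u'$ is an extreme point of $D$, it lies only on core edges incident with it. All other relevant pairs of edges are disjoint by (D3).

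Perturb to general position, preserving (D2). Then apply Lemma 8 to each arm copy $u'$ in turn, inserting all its leaves at once. At that moment $u'$ has just one $F$-edge. Each relevant set $[T]$ consists of neighbours of $u'$, because the core is a clique, and lies on one side of the required line by (D2). ∎

## 4. Encoding separation by lines

A *separation instance* consists of a finite set $P$ and pairs $(A_j,B_j)$, for $1\le j\le m$, of disjoint subsets of $P$. It is *realizable* if $P$ can be placed in the plane so that, for each $j$, some oriented line has $A_j$ strictly on its positive side and $B_j$ strictly on its negative side.

We use Mnëv's theorem [6] (see also [4, 12]) in the following form. Given an alternating map $\chi$ from ordered triples of distinct elements of $P$ to $\{-1,+1\}$, it is ∃ℝ-complete to decide whether some placement of $P$ in general position has triple orientations $\chi$. The next lemma is a standard consequence.

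**Lemma 10.** *Realizability of separation instances is ∃ℝ-hard.*

*Proof.* Four points $p_1,\dots,p_4$ in general position have a unique affine dependence up to scale. The sign of its $i$th coefficient can be taken to be $(-1)^i$ times the orientation of the triple omitting $p_i$. These signs define the *Radon partition*. It is the only partition into two nonempty parts that cannot be strictly separated by a line.

Let $\chi$ be given, with $|P|\ge4$. For each four-element subset, compute the sign partition prescribed by $\chi$. List every other partition of that subset into two nonempty parts as a pair $(A_j,B_j)$. A realization of $\chi$ realizes this separation instance.

Conversely, perturb a realization of the separation instance to general position, and let $\chi'$ be its orientation map. On every four-element subset, the Radon partition must be the prescribed one. Hence $\chi'/\chi$ is constant on the triples of that subset. Any two triples are linked by a sequence of triples in which consecutive ones share two elements. Thus $\chi'=\chi$ or $\chi'=-\chi$. Reflecting if necessary, we obtain a realization of $\chi$. ∎

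To a separation instance we associate a test system with the same set $P$. For each pair $(A,B)=(A_j,B_j)$, introduce a new hub $r$ with four arms $u_0,u_1,u_2,u_*$, and the six tests
$$(u_i,\ A\cup\{u_{i+1}\}),\qquad (u_i,\ B\cup\{u_{i-1}\}),\qquad i\in\mathbb Z/3\mathbb Z.$$
The arm $u_*$ is present only so that Lemma 5 applies.

**Lemma 11.** *In every good drawing of $G_1$, and for each pair $(A,B)$, one of the corresponding lines $ru_0,ru_1,ru_2$ strictly separates $A$ from $B$.*

*Proof.* First assume general position. Let $u_i$ be the middle one of $u_0,u_1,u_2$ in the angular order at $r$. By Lemma 5, $u_{i+1}$ and $u_{i-1}$ lie on opposite sides of the line $ru_i$. By Lemma 6, $A$ lies on the side of $u_{i+1}$, and $B$ lies on the side of $u_{i-1}$.

Now take any good drawing. The hub and its arms form a clique, so no three of them are collinear. The middle index $i$ is therefore the same in all sufficiently small perturbations to general position. If some $p\in A$ were not strictly on the side of $u_{i+1}$, one such perturbation would put it strictly on the other side. This contradicts the first paragraph. The same argument applies to $B$. ∎

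**Lemma 12.** *If the separation instance is realizable, then its test system has a disk model.*

*Proof.* Take a realization with distinct points. Perturb the separating lines $\ell_j$ so that they are pairwise nonparallel and none is horizontal.

Choose a large disk $D$ centred at the origin, whose interior contains $P$ and all intersections of the lines. If $D$ is large enough, each $\ell_j$ is a secant and meets the open lower semicircle at a point $c_j$. The points $c_j$ are distinct.

Choose $\rho$ far below $D$, beyond the tangents at all the $c_j$, and on no line through some $c_j$ and a point of $P$. Then the segment $\rho c_j$ meets $D$ only at $c_j$, and no segment $\rho p$ with $p\in P$ contains any $c_j$.

Place the $j$th hub $r$ on $\ell_j$, outside $D$ and close to $c_j$. The boundary points of $D$ at which $r$ is beyond the tangent form an open arc $I$ containing $c_j$. As $r$ tends to $c_j$, this arc shrinks to $c_j$. Also, $\rho r$ misses $D$, because both its ends are beyond the tangent at $c_j$. Hence, if all hubs are close enough to their points $c_j$, conditions (D1) and (D3) hold for every placement of the arms on their respective arcs. Fix such hub positions.

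It remains to arrange (D2) at each hub. The ends $t_1,t_2$ of $I$ are the points of tangency from $r$. They lie on opposite sides of $\ell_j$; name them so that $t_1$ is on the positive side. Put $u_0=c_j$. Put $u_1$ and $u_2$ on $I$ close to $t_1$ and $t_2$, respectively, and put $u_*$ elsewhere on $I$.

The line $ru_0$ is $\ell_j$, so both tests at $u_0$ hold. The tangent line $rt_1$ has all of $D\setminus\{t_1\}$ strictly on one side. If $u_1,u_2$ are close enough to $t_1,t_2$, the line $ru_1$ therefore has all of $P\cup\{u_0,u_2\}$ strictly on one side. So both tests at $u_1$ hold. The tests at $u_2$ hold by symmetry. ∎

Lemmas 7, 9, 11 and 12 combine to give the following.

**Proposition 13.** *For the graphs associated with a separation instance, and every $N\ge1$:*

- *if the instance is realizable, then $\kappa(G_N,F_N)=\kappa(G_N^+,F_N^+)=0$;*
- *otherwise, $\kappa(G_N^+,F_N^+)\ge\kappa(G_N,F_N)>N/s$.*

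The graphs can be constructed in time polynomial in $N$ and the size of the instance.

## 5. Proofs of the theorems

For fixed $k$, geometric partial $k$-planarity belongs to ∃ℝ, as in [9]. Quantify the coordinates of a drawing in general position. Crossings are determined by signs of orientation determinants. A formula of polynomial size then states that no edge of $F$ crosses every member of a set of $k+1$ edges.

### Proof of Theorem 1

Apply Lemma 10 and Proposition 13 with $N=1$. The set $F_1^+$ is a tree of radius at most 3. Each component of $F_1$ consists of a hub and four arms, three of which carry six leaves each. This is a fixed tree with 23 vertices and diameter 4. ∎

### Proof of Theorem 2

(a) Choose an integer $c\ge2$ with $(c-1)/(2c+1)\ge1/2-\varepsilon$, and put $N=s^c$. The graph $G_N^+$ has $n\le s^{2c+1}$ vertices. By Proposition 13, realizable instances give $\kappa=0$, and the others give
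$$\kappa>s^{c-1}\ge n^{1/2-\varepsilon}.$$

(b) Put $N=ks$ and $M=|E(G_N^+)|$. Replace every edge $\rho p'$, where $p'\in[P]$, by a path with $M$ edges. Call the resulting graph $H$. Let $F$ consist of $F_N^+$ and all these paths. Then $F$ is a spanning tree of $H$.

If the separation instance is not realizable, then $\kappa(H,F)\ge\kappa(G_N,F_N)>k$.

If it is realizable, take a good drawing of $G_N^+$, perturbed so that no three edges pass through one crossing point. Each edge $\rho p'$ crosses fewer than $M$ edges. None of those edges belongs to $F_N^+$ or is incident with $\rho$. Subdivide $\rho p'$ into $M$ pieces, each containing at most one crossing. This shows that $\kappa(H,F)\le1\le k$. ∎

### Proof of Theorem 3

We reduce from Betweenness, which Opatrny [8] proved NP-complete. The input is a finite set $U$ and a list of triples $(a,b,c)$ of distinct elements. The question is whether some linear order of $U$ puts $b$ between $a$ and $c$ for every listed triple. We may assume that $|U|\ge4$ and that the list is nonempty.

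Form a test system with no points and one hub $r$, whose arms are $U$. For each triple, include the tests $(a,\{b,c\})$ and $(c,\{a,b\})$. Then $F_N$ is a spanning tree of $G_N$ of diameter 4.

Suppose a suitable order exists. Place $r$ outside a disk. Place the arms in that order along the arc on which $r$ is beyond the tangent; this is also their angular order around $r$. All tests satisfy (D2). Placing $\rho$ close to $r$ completes a disk model. Lemma 9 gives $\kappa(G_N,F_N)=0$.

Conversely, suppose $\kappa(G_1,F_1)=0$, and take a good drawing in general position. Order $U$ as in Lemma 5, and consider a listed triple $(a,b,c)$. If $a$ were between $b$ and $c$, Lemma 5 would put $b,c$ on opposite sides of the line $ra$, while Lemma 6 would put them on the same side. Likewise, $c$ is not between $a$ and $b$. Hence $b$ is between $a$ and $c$, and the order is suitable.

So if no suitable order exists, Lemma 7 gives $\kappa(G_N,F_N)>N/s$. Choose $N$ as in the proof of Theorem 2(a). ∎

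### Proof of Theorem 4

Whether a drawing in general position is good depends only on its triple orientations. Goodman, Pollack and Sturmfels [3] proved that the triple orientations of any $n$ points in general position can be realized with integer coordinates of absolute value $2^{2^{O(n)}}$. This gives the upper bound.

For the lower bound we use a theorem of McDiarmid and Müller [5, Theorem 3.2]. The *span* of a line arrangement is the ratio of the largest to the smallest distance between distinct intersection points. The theorem states that for every $t$ there is a set $S\subseteq\{-,+\}^m$, with $m\le12t+37$ and $|S|\le33t+103$, such that:

1. some arrangement of $m$ oriented lines has every member of $S$ as the sign vector of a point;
2. every such arrangement has span at least $2^{2^t}$.

Take the separation instance
$$P=S,\qquad A_j=\{\sigma\in S:\sigma_j=+\},\qquad B_j=S\setminus A_j.$$
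It is realizable by the first property. Thus $\kappa(G_1^+,F_1^+)=0$. The graph $G_1^+$ has $|S|+23m+1=O(t)$ vertices, and $F_1^+$ is a tree.

Consider a good drawing with integer coordinates in $[-M,M]^2$. By Lemma 11, each pair $(A_j,B_j)$ is strictly separated by a line through two vertices. Write this line as $a_jx+b_jy+c_j=0$, with integer coefficients of absolute value at most $2M^2$. At every point of $P$, the left-hand side has absolute value at least 1.

We may therefore add one of $0,1/m,\dots,(m-1)/m$ to each $c_j$ without changing any sign on $P$. Choose these shifts successively so that the lines are distinct. After multiplication by $m$, their equations have integer coefficients of absolute value at most $K=3mM^2$.

By Cramer's rule, each coordinate of an intersection point is a ratio of integers of absolute value at most $2K^2$. Distances between distinct intersection points are therefore at least $1/(4K^4)$ and at most $6K^2$. The second property gives
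$$2^{2^t}\le24K^6=24(3mM^2)^6.$$
Hence $M\ge2^{2^{\Omega(t)}}$. Padding with isolated vertices gives the claimed bound for every large $n$. ∎
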